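\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\st}{\stackrel{st}{\Longrightarrow}}
\newcommand{\Proof}[1][]{\medskip\noindent{\bf Proof#1}\quad}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{A CLT for the $L^{p}$ moduli of continuity\\ of local times of symmetric L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every symmetric L\'evy process that has a local time $L^x_t$, and every even integer $p\ge2$, we show that, stably in law as $h\to0$,
\begin{multline*}
\frac1{\sqrt{V(h)}}\bigg\{\int\Big|\frac{L^{x+h}_t-L^x_t}{\si(h)}\Big|^pdx-\sum_{0\le k<p/2}d_{p,k}\,\si^{2k}(h)\int (L^x_t)^{p/2-k}dx\bigg\}\\
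\Longrightarrow\ \Big(\int(2L^x_t)^p\,dx\Big)^{1/2}\eta .
\end{multline*}
Here $\eta$ is an independent standard normal variable, and $\si$, $V$ and $d_{p,k}$ are explicit. The case $p=2$ is the theorem of Marcus and Rosen with all regularity hypotheses on the L\'evy exponent removed. If the exponent is regularly varying at infinity with index $1<\beta\le2$, the result holds for all real $p>\max\{3/2,1/(\beta-1)\}$, and it has an analogue, without centering, for all signed odd powers $p\ge3$.
\end{abstract}

\footnotetext{Key words and phrases: central limit theorem, $L^p$ moduli of continuity, local time, L\'evy process, isomorphism theorem.}
\footnotetext{AMS subject classification: Primary 60F05, 60J55, 60G51.}

\section{Introduction}

Marcus and Rosen \cite{MR09,MR12} proved a central limit theorem for the $L^2$ norm of the spatial increments of the local time of a symmetric L\'evy process. They require that the L\'evy exponent be regularly varying at infinity with index $1<\beta\le2$, and they impose conditions on its first two derivatives and on its behavior at zero. We extend their theorem in two directions. We remove all of these hypotheses, and we replace the square by other powers. As far as we know, central limit theorems for other powers were available only for Brownian motion.

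Throughout, $X$ is a symmetric L\'evy process started at $0$, with $Ee^{i\la X_t}=e^{-t\psi(\la)}$ and
\begin{equation}\label{LT}
\int\frac{d\la}{1+\psi(\la)}<\infty .
\end{equation}
(Integrals with no limits are over the real line.) Condition (\ref{LT}) is necessary and sufficient for the occupation measure of $X$ to have a density $L^x_t$; see \cite[Chapter V]{Be}. Put
\[
\Delta^hL^x_t=L^{x+h}_t-L^x_t,\qquad \alpha_{q,t}=\int(L^x_t)^q\,dx .
\]
Let $\eta$ be a standard normal variable independent of everything else. We write $Z_h\st S\eta$ for stable convergence. This means that $E(Ye^{i\tau Z_h})\to E(Ye^{-\tau^2S^2/2})$ for all real $\tau$ and all bounded, or equivalently all integrable, random variables $Y$.

The function $f$ in our theorems is either $|x|^p$, or $x^p$ with $p$ an odd integer. In the second case set $M_f=0$. In the first case set
\begin{gather}
M_f(\si,t)=\sum_{0\le k<p/2}d_{p,k}\,\si^{2k}\,\alpha_{p/2-k,t},\label{M}\\
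d_{p,k}=2^{p/2}E|\eta|^p\,\frac{(-1)^k}{4^kk!}\prod_{i=0}^{k-1}\Big(\frac p2-i\Big)\Big(\frac p2-i-1\Big).\nonumber
\end{gather}
With $H_j$ the monic Hermite polynomials and $\rho$ a square integrable correlation function, set
\begin{equation}\label{V}
V_f(\rho)=\sum_{j\ge2}\frac{\big(Ef(\eta)H_j(\eta)\big)^2}{j!}\int\rho^j(x)\,dx .
\end{equation}

We first state the result for stable processes. As in \cite{MR09}, let
\[
c_{\beta,0}=\frac2\pi\int_0^\infty\frac{\sin^2(\la/2)}{\la^\beta}\,d\la,\qquad
c_{\beta,1}=\frac{16}\pi\int_0^\infty\frac{\sin^4(\la/2)}{\la^{2\beta}}\,d\la .
\]
Also let $\varrho_\beta(x)=\frac12(|x+1|^{\beta-1}+|x-1|^{\beta-1})-|x|^{\beta-1}$.

\begin{theorem}\label{th-stable}
Let $\psi(\la)=|\la|^\beta$, $1<\beta\le2$, and $\si_0^2=2c_{\beta,0}h^{\beta-1}$. Let $f(x)=x^p$ with $p\ge2$ an integer, or $f(x)=|x|^p$ with $p>\max\{3/2,1/(\beta-1)\}$. Then for each $t>0$, as $h\downarrow0$,
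\[
\frac1{\sqrt h}\Big\{\int f\Big(\frac{\Delta^hL^x_t}{\si_0}\Big)dx-M_f(\si_0,t)\Big\}\st\big(2^pV_f(\varrho_\beta)\,\alpha_{p,t}\big)^{1/2}\eta .
\]
\end{theorem}

The term $k=0$ of (\ref{M}) is the limit in the law of large numbers of \cite{MR08}. The other terms do not occur when $p=2$ and are negligible for Brownian motion, but in general they are needed. For example,
\[
M_{x^4}(\si_0,t)=12\,\alpha_{2,t}-12\,c_{\beta,0}\,h^{\beta-1}t .
\]
If the last term is omitted, the limit is unchanged when $\beta>3/2$, it is shifted when $\beta=3/2$, and tightness fails when $\beta<3/2$.

For a general exponent satisfying (\ref{LT}), let
\begin{gather}
u(x)=\frac1{2\pi}\int\frac{\cos\la x}{1+\psi(\la)}\,d\la,\qquad \si^2(h)=2(u(0)-u(h)),\nonumber\\
\rho_h(x)=\frac{2u(x)-u(x+h)-u(x-h)}{\si^2(h)}.\label{rho}
\end{gather}
Here is our main theorem.

\begin{theorem}\label{th-main}
Assume (\ref{LT}) and one of the following:
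\begin{itemize}
\item[1.] $f(x)=x^p$, where $p\ge2$ is an even integer;
\item[2.] $\psi$ is regularly varying at infinity with index $1<\beta\le2$, and $f(x)=x^p$, where $p\ge3$ is an odd integer;
\item[3.] $\psi$ is regularly varying at infinity with index $1<\beta\le2$, and $f(x)=|x|^p$, where $p>\max\{3/2,1/(\beta-1)\}$ is real.
\end{itemize}
Then for each $t>0$, as $h\downarrow0$,
\begin{equation}\label{main}
\frac1{\sqrt{V_f(\rho_h)}}\Big\{\int f\Big(\frac{\Delta^hL^x_t}{\si(h)}\Big)dx-M_f(\si(h),t)\Big\}\st\big(2^p\alpha_{p,t}\big)^{1/2}\eta .
\end{equation}
\end{theorem}

For $p=2$ this can be put in the form used by Marcus and Rosen.

\begin{theorem}\label{th-two}
Assume only (\ref{LT}), and let $c_{\psi,h,1}=\frac{16}\pi\int_0^\infty\frac{\sin^4(h\la/2)}{\psi^{2}(\la)}\,d\la$. Then for each $t>0$, as $h\downarrow0$,
\[
\frac1{\sqrt{c_{\psi,h,1}}}\Big\{\int(\Delta^hL^x_t)^2dx-E\int(\Delta^hL^x_t)^2dx\Big\}\st(8\alpha_{2,t})^{1/2}\eta .
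\]
If $\psi$ is regularly varying at infinity with index $1<\beta\le2$, then $h\psi^2(1/h)c_{\psi,h,1}\to c_{\beta,1}$.
\end{theorem}

This contains \cite[Theorem 1.2]{MR09}, and among symmetric processes its hypothesis cannot be weakened. It applies, as does case 1 of Theorem \ref{th-main}, to exponents that oscillate between different powers, and to local times that have no version continuous in $x$. We do not claim that the range of $p$ in case 3 is optimal.

For Brownian motion the square was treated in \cite{CLMR}, the cube in \cite{R,HN}, and all integer powers, with a different centering, by Campese \cite{C}. Campese, Lengert and Podolskij \cite{CLP} allow any $C^1$ function $f$ with $f(0)=0$ such that $f$ and $f'$ grow polynomially, so the Brownian case of our results is theirs. The proofs in \cite{C,CLP} rest on the fact that Brownian local time is a semimartingale in $x$, which is not available here.

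Our proof uses Dynkin's isomorphism theorem \cite{D}. Two obstacles have been noted in the literature. The isomorphism argument that gives the law of large numbers does not transfer a central limit theorem \cite{CLMR}, and for $p>3$ the limit law is not known to be determined by its moments \cite{R}. For the first, we apply the isomorphism with $n$ independent Gaussian processes, observe that all moments are polynomials in $n$, and set $n=0$. This device goes back to de Gennes \cite{dG}. For the second, we compute moments jointly with the local time, given which the limit is normal. On the Gaussian side we use diagrams, as in Breuer and Major \cite{BM}. The threshold $\beta=3/2$ corresponds to the Hurst index $1/4$ in the work of Nourdin, Nualart and Tudor \cite{NNT} on weighted variations of fractional Brownian motion. The benefit of weights that are symmetric in the two endpoints is also known in that setting \cite{NZ}.

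Section \ref{s-est} states the estimates on $u$ that we need, which are proved in Section \ref{s-pfest}. The central step, Lemma \ref{l-mom} in Section \ref{s-mom}, gives the moments at an exponential time. Theorem \ref{th-main} is deduced in Section \ref{s-main}. Two lemmas used there, one for real powers and one for passing to a fixed time, are proved in Section \ref{s-rest}, at the end of which we obtain Theorems \ref{th-stable} and \ref{th-two}. The appendix gives the form of the isomorphism theorem that we use.

\section{Estimates for the potential densities of symmetric L\'evy processes}\label{s-est}

Let $\zeta$ be an exponential time with mean one, independent of $X$. The continuous function $u$ is the density of $X_\zeta$, so $\hat u=1/(1+\psi)$ tends to $0$ at infinity. We abbreviate $\si=\si(h)$ and $\rho=\rho_h$, and define
\begin{gather*}
\ep=\|\rho\|_2,\qquad \theta=\si^2/4,\qquad w(\la)=4\sin^2(h\la/2)\,\hat u(\la),\\
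a(x)=u(x)-\theta\rho(x)=\tfrac14\big(2u(x)+u(x+h)+u(x-h)\big),\\
b(x)=\frac{u(x+h)-u(x)}\si,\qquad \bar b(x)=\frac{b(x)+b(x-h)}2 .
\end{gather*}
All of these depend on $h$. Since $w=\si^2\hat\rho\ge0$, we have $|\rho|\le\rho(0)=1$ and
\begin{equation}\label{w}
\|w\|_1=2\pi\si^2,\qquad\|w\|_2=\sqrt{2\pi}\,\si^2\ep,\qquad 0\le\int\rho^j\,dx\le\ep^2\quad(j\ge2).
\end{equation}

\begin{lemma}\label{l-gen}
Assume (\ref{LT}). For every $\delta>0$ and every bounded interval $I$, as $h\to0$,
\begin{gather}
\int_{|x|>\delta}\rho^2\,dx=o(\ep^2),\qquad\ep\to0,\qquad\|\rho\|_{L^{4/3}(I)}=o(\ep),\label{e-rho}\\
\|b\|_\infty\to0,\qquad\|b\|_4=o(\ep^{1/2}),\label{e-b}\\
\|w/\psi\|_1+\|w/\psi\|_2=o(\si^2\ep).\label{e-w}
\end{gather}
Consequently (\ref{e-b}) also holds for $\bar b$.
\end{lemma}

\begin{lemma}\label{l-rv}
If $\psi$ is regularly varying at infinity with index $1<\beta\le2$, then
\begin{gather*}
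h\psi(1/h)\si^2\to2c_{\beta,0},\qquad h\psi^2(1/h)\si^4\ep^2\to c_{\beta,1},\\
\frac1h\int\rho^j\,dx\to\int\varrho_\beta^j\,dx\in(0,\infty)\qquad(j\ge2).
\end{gather*}
In particular $\ep^2$ is of exact order $h$.
\end{lemma}

\begin{lemma}\label{l-kappa}
Let $\kappa(x)=\min\{1,\ |\rho(x)|+\bar b^2(x)/(a(0)-a(x))\}$, with $\kappa(x)=1$ if $a(x)=a(0)$. Under the hypothesis of Lemma \ref{l-rv}, $\int\kappa^2dx\le Ch$ for small $h$.
\end{lemma}

\section{Moments of compensated increments of local times}\label{s-mom}

It suffices to prove (\ref{main}) along a subsequence of any given sequence $h\to0$. So, by (\ref{w}), we assume from now on that the limits
\[
\gamma_j=\lim\ep^{-2}\int\rho^j\,dx\in[0,1],\qquad j\ge2,
\]
exist. Note that $\gamma_2=1$. For $y\ge0$ put
\[
\mu_f(y)=Ef(\sqrt{2y}\,\eta),\qquad W_f(y)=\sum_{j\ge2}\frac{\gamma_j}{j!}\Big(Ef(\sqrt{2y}\,\eta)H_j(\eta)\Big)^2 .
\]
In this section $f$ is an arbitrary polynomial, so $\mu_f$ and $W_f$ are polynomials. For $n=0,1,2,\dots$ let $D_n=y\partial^2+\frac n2\partial$, where $\partial=d/dy$. This operator lowers degrees, so we can define polynomials
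\begin{gather}
R_n=e^{-\theta D_n}\mu_f,\qquad T_n=e^{-\theta D_n}\int_0^y\mu_{f'}(s)\,ds,\nonumber\\
F_n(y,z)=f\Big(\frac{z-y}\si\Big)-\frac{R_n(y)+R_n(z)}2-\frac{T_n(z)-T_n(y)}\si .\label{F}
\end{gather}
Fix a finite union $J$ of bounded intervals. For a function $\ell\ge0$ set
\begin{equation}\label{Z}
Z_n(\ell)=\frac1\ep\int_JF_n(\ell(x),\ell(x+h))\,dx,\qquad S(\ell)=\Big(\int_JW_f(\ell(x))\,dx\Big)^{1/2}.
\end{equation}
Write $L_t$ for the function $x\mapsto L^x_t$, and $E_K(\,\cdot\,)=E(\,\cdot\,;|X_\zeta|\le K)$.

\begin{lemma}\label{l-mom}
Assume (\ref{LT}). Let $\Pi(\ell)$ be a polynomial in the values of $\ell$ at finitely many fixed points. For all $K>0$ and all integers $m\ge1$,
\[
\lim_{h\to0}E_K\big(Z_0^m(L_\zeta)\Pi(L_\zeta)\big)=E(\eta^m)\,E_K\big(S^m(L_\zeta)\Pi(L_\zeta)\big).
\]
\end{lemma}

\Proof
Let $n\ge1$. Let $G=(G_1,\dots,G_n)$ consist of independent measurable centered Gaussian processes with covariance $u(x-y)$, independent of $(X,\zeta)$. Put
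\[
\ell_n(x)=\tfrac12|G(x)|^2,\qquad\Gamma=G_1(0)\int_{-K}^KG_1(z)\,dz .
\]
The main task is to show that, with $Y=\Gamma\,\Pi(\ell_n)$,
\begin{equation}\label{gauss}
\lim_{h\to0}E\big(YZ_n^m(\ell_n)\big)=E(\eta^m)\,E\big(YS^m(\ell_n)\big).
\end{equation}

Let
\[
A(x)=\frac{G(x+h)+G(x)}2,\qquad B(x)=\frac{G(x+h)-G(x)}\si .
\]
In each coordinate,
\begin{equation}\label{cov}
\begin{aligned}
EA_i(x)A_i(z)&=a(x-z),& EB_i(x)B_i(z)&=\rho(x-z),\\
EB_i(x)A_i(z)&=\bar b(x-z),& EB_i(x)G_i(z)&=b(x-z).
\end{aligned}
\end{equation}
As $\bar b(0)=0$, the vector $B=B(x)$ is standard normal and independent of $A=A(x)$. Moreover,
\[
\ell_n(x)=\tfrac12|A-\sqrt\theta B|^2,\qquad\ell_n(x+h)=\tfrac12|A+\sqrt\theta B|^2,
\]
so that $\ell_n(x+h)-\ell_n(x)=\si A\cdot B$.

On functions of $y=|A|^2/2$, half the Laplacian of $\mathbb R^n$ acts as $D_n$. Hence for every polynomial $g$,
\begin{equation}\label{heat}
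E\big(g(\tfrac12|A\pm\sqrt\theta B|^2)\,\big|\,A\big)=(e^{\theta D_n}g)(y).
\end{equation}
Fix $A$ and expand the three terms of $F_n(\ell_n(x),\ell_n(x+h))$ in Hermite polynomials of $B$. The components of $f(A\cdot B)$ of degree zero and one are $\mu_f(y)$ and $\mu_{f'}(y)A\cdot B$. The term containing $R_n$ is even in $B$, and by (\ref{heat}) its mean is $\mu_f(y)$. The term containing $T_n$ is odd in $B$, and the mean of its gradient in $B$ is $\nabla_A(e^{\theta D_n}T_n)(y)=\mu_{f'}(y)A$. So the components of degree zero and one cancel exactly, and
\begin{equation}\label{chaos}
F_n(\ell_n(x),\ell_n(x+h))=\sum_{|\nu|\ge2}P_{\nu,\si}(A(x))\,H_\nu(B(x)),
\end{equation}
a finite sum over multi-indices $\nu$.

Each $P_{\nu,\si}(A)$ is a polynomial in $(\si,A)$. At $\si=0$ the left side of (\ref{chaos}), as a polynomial in $(\si,A,B)$, equals $f(A\cdot B)-\mu_f(y)-\mu_{f'}(y)A\cdot B$. Taking the squared norm of its component of each degree gives
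\begin{equation}\label{PW}
\sum_{|\nu|\ge2}\gamma_{|\nu|}\,\nu!\,P_{\nu,0}^2(A)=W_f(|A|^2/2).
\end{equation}

Now substitute (\ref{chaos}) in $\ep^mE(YZ_n^m(\ell_n))$ and expand the $P_{\nu,\si}$ and $Y$ into monomials. We hold fixed the variable of integration in $\Gamma$; the bounds below are uniform in it. Each monomial has vertices $1,\dots,m$, where vertex $i$ carries some $A$-legs and at least two $B$-legs, all located at $x_i\in J$. It also has a vertex $0$, whose legs are the factors $G$ coming from $Y$.

By the diagram formula \cite[Chapter 3]{J}, the expectation is a sum over the pairings of the legs in which no two $B$-legs of one vertex are paired. The value of a diagram is the integral over $J^m$ of the product of the covariances $g_e$ attached to its edges $e$. Call $e$ a $\rho$-edge if it has two $B$-legs, and a $b$-edge if it has exactly one. Since $\bar b(0)=0$, we may assume that each such edge joins two distinct vertices. All other edges satisfy $|g_e|\le u(0)$.

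Call a diagram \emph{matched} if it has no $b$-edge and the $\rho$-edges divide $\{1,\dots,m\}$ into connected components of size two.

\subsection{Diagrams that are not matched}

We show that these have value $o(\ep^m)$. Suppose that integers $n_e\ge0$ are assigned to the $\rho$-edges and $b$-edges in such a way that
\begin{equation}\label{NW}
\sum_{e\text{ within }\mathcal V}n_e\le4(|\mathcal V|-1)\qquad\text{for all nonempty }\mathcal V\subseteq\{0,\dots,m\}.
\end{equation}
By the theorem of Nash-Williams \cite{NW}, (\ref{NW}) implies that the multigraph with $n_e$ copies of each edge $e$ is the union of four edge-disjoint forests. Give each copy of $e$ the factor $|g_e|^{1/n_e}$, apply H\"older's inequality with exponent $4$ to the four forests, and integrate each forest starting from its leaves. (In the tree containing $0$, integrate toward $0$.) This gives
\begin{equation}\label{hold}
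\int_{J^m}\prod_e|g_e|\,dx\le C\prod_e\|g_e\|_{L^{4/n_e}(I)},
\end{equation}
where $I$ is a bounded interval depending only on $J$, and $4/0=\infty$. By Lemma \ref{l-gen} and $|\rho|\le1$, the norms on the right have the following bounds:
\[
\begin{array}{c|cccc}
n_e&0&1&2&3\\\hline
\rho\text{-edge}&1&\ep^{1/2}&\ep&o(\ep)\\
b\text{-edge}&o(1)&o(\ep^{1/2})&&
\end{array}
\]

Mark two $B$-legs at each of the vertices $1,\dots,m$, and let $n_e$ be the number of marked legs in $e$. Then $\sum n_e=2m$. The left side of (\ref{NW}) is $0$ if $|\mathcal V|=1$ and is at most $2|\mathcal V|$ otherwise, so (\ref{NW}) holds. Thus (\ref{hold}) is $O(\ep^m)$, and it is $o(\ep^m)$ if there is a $b$-edge.

Suppose there is no $b$-edge, but some $\rho$-edge $e$ joins vertices $i$ and $i'$ whose four marked legs do not all lie on edges between $i$ and $i'$. Increase $n_e$ by one. Condition (\ref{NW}) still holds: for $\mathcal V=\{i,i'\}$ the sum is at most $3+1$, and for $|\mathcal V|\ge3$ it is at most $2|\mathcal V|+1\le4(|\mathcal V|-1)$. By the table we gain a factor $o(1)$.

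In the remaining case, every $\rho$-edge at a vertex $i$ leads to the same vertex as the two marked legs of $i$. The diagram is then matched.

\subsection{Matched diagrams}

There are none if $m$ is odd. If $m$ is even, their total contribution to $E(YZ_n^m(\ell_n))$ is
\[
\sum_{\mathcal P}\int_{J^m}E\bigg(Y\prod_{\{i,i'\}\in\mathcal P}\ \sum_{|\nu|\ge2}\nu!\,P_{\nu,\si}(A(x_i))P_{\nu,\si}(A(x_{i'}))\frac{\rho^{|\nu|}(x_i-x_{i'})}{\ep^2}\bigg)dx,
\]
where $\mathcal P$ runs over the $E(\eta^m)$ pairings of $\{1,\dots,m\}$. Since $u$ is uniformly continuous, $E(Y\prod_iP_{\nu_i,\si}(A(x_i)))$ converges uniformly to the bounded, uniformly continuous function $E(Y\prod_iP_{\nu_i,0}(G(x_i)))$. For $j\ge2$ the signed measure $\ep^{-2}\rho^j(x)\,dx$ has total variation at most one and mass tending to $\gamma_j$. By (\ref{e-rho}), its variation outside any neighborhood of $0$ tends to zero.

Hence in the limit $x_{i'}$ is identified with $x_i$, and $\ep^{-2}\rho^{|\nu|}$ is replaced by $\gamma_{|\nu|}$. By (\ref{PW}), each $\mathcal P$ contributes $E(YS^m(\ell_n))$. This proves (\ref{gauss}).

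\subsection{Passage to $n=0$}

By Theorem \ref{th-iso}, (\ref{gauss}) says that for every $n\ge1$,
\begin{equation}\label{poly}
E_K\big((Z_n^m\Pi)(L_\zeta+\ell_n)\big)\longrightarrow E(\eta^m)\,E_K\big((S^m\Pi)(L_\zeta+\ell_n)\big).
\end{equation}
The joint cumulants of $\ell_n$ are $n$ times those of $\ell_1$. So for $k\ge1$, $E\prod_{i=1}^k\ell_n(x_i)$ is a polynomial in $n$ of degree at most $k$, with bounded coefficients and no constant term. The coefficients of $F_n$ are also polynomials in $n$, and $W_f$ does not depend on $n$.

Therefore both sides of (\ref{poly}) are polynomials in $n$, of degree bounded independently of $h$. Their values at $n=0$ are obtained by replacing $\ell_n$ by $0$ and $Z_n$ by $Z_0$. By Lagrange interpolation, polynomials of bounded degree that converge at $n=1,2,\dots$ also converge at $n=0$. This is the assertion of Lemma \ref{l-mom}.\qed

\section{Proof of Theorem \ref{th-main}}\label{s-main}

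We write $F=F_0$, $R=R_0$ and $Z=Z_0$. We use the standard fact that $L^x_\zeta$ is $0$ with probability $1-u(x)/u(0)$, and is otherwise exponential with mean $u(0)$.

\begin{lemma}\label{l-exp}
Assume (\ref{LT}). If $f$ is a polynomial, then $Z(L_\zeta)\st S(L_\zeta)\eta$.
\end{lemma}

\Proof
Let $\mathcal L$ be the completed $\si$-field generated by the variables $L^x_\zeta$. Both $Z=Z(L_\zeta)$ and $S=S(L_\zeta)$ are $\mathcal L$-measurable. Since each $L^x_\zeta$ has an exponential moment, the polynomials $\Pi(L_\zeta)$ are dense in $L^2(\mathcal L,E_K)$. Lemma \ref{l-mom}, applied with $2m$, shows that $Z^m$ is bounded in this space as $h\to0$. Hence
\[
E_K(YZ^m)\to E(\eta^m)E_K(YS^m)
\]
for all bounded $\mathcal L$-measurable $Y$.

Take $Y\ge0$ vanishing on $\{S>N\}$. Under the finite measure $E_K(Y\,\cdot\,)$ the variable $S\eta$ has sub-Gaussian tails, so its law is determined by its moments. Therefore $E_K(Ye^{i\tau Z})\to E_K(Ye^{-\tau^2S^2/2})$. Letting $K,N\to\infty$ and using linearity, we get the required limit for all bounded $\mathcal L$-measurable $Y$. For general $Y$, condition on $\mathcal L$.\qed

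If $f(x)=|x|^p$ and $q=p/2$, then $\mu_f(y)=d_{p,0}\,y^q$. Since $D_0y^s=s(s-1)y^{s-1}$, for even $p$ we have $T_0=0$ and
\begin{equation}\label{R}
R(y)=\sum_{0\le k<q}\frac{(-\theta)^k}{k!}D_0^k\mu_f(y)=\sum_{0\le k<q}d_{p,k}\,\si^{2k}y^{q-k}.
\end{equation}
For other $p$ we take (\ref{R}) and $T_0=0$ as definitions, and define $F$, $Z$ and $S$ by (\ref{F}) and (\ref{Z}). The next two lemmas are proved in Section \ref{s-rest}.

\begin{lemma}\label{l-real}
In case 3 of Theorem \ref{th-main}, $Z(L_\zeta)\st S(L_\zeta)\eta$.
\end{lemma}

\begin{lemma}\label{l-ac}
Assume (\ref{LT}). Let $t,\delta>0$, $U_1=\{|x|>\delta\}$ and $U_0=\{|x|<3\delta\}$. The law of $L_t|_{U_1}$ in $L^1(U_1)$ is absolutely continuous with respect to the law of $L_\zeta|_{U_1}$. The law of $L_t|_{U_0}$ on the event $\{|X_t|>3\delta\}$ is absolutely continuous with respect to the law of $L_\zeta|_{U_0}$.
\end{lemma}

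\Proof[ of Theorem \ref{th-main}]
We show the dependence on $J$ by writing $Z_J$ and $S_J$. Let $J_0=[-2\delta,2\delta]$ and $J_1=\{2\delta<|x|\le1/\delta\}$, where $h<\delta<1/2$. Then $Z_{J_i}(\ell)$ and $S_{J_i}(\ell)$ are Borel functions of $\ell|_{U_i}$. (Set them equal to $0$ where the integrals diverge.)

Let $Y$ be bounded. By Lemma \ref{l-ac}, the image of $Y\,dP$ under $L_t|_{U_1}$ has an integrable density $\varphi$ with respect to the law of $L_\zeta|_{U_1}$. By Lemmas \ref{l-exp} and \ref{l-real},
\begin{equation}\label{J1}
\begin{aligned}
E\big(Ye^{i\tau Z_{J_1}(L_t)}\big)&=E\big(\varphi(L_\zeta|_{U_1})e^{i\tau Z_{J_1}(L_\zeta)}\big)\\
&\to E\big(\varphi(L_\zeta|_{U_1})e^{-\tau^2S^2_{J_1}(L_\zeta)/2}\big)=E\big(Ye^{-\tau^2S_{J_1}^2(L_t)/2}\big).
\end{aligned}
\end{equation}
The same argument for $J_0$, with $Y=1_{\{|X_t|>3\delta\}}$, gives
\[
\limsup_{h\to0}E\big|e^{i\tau Z_{J_0}(L_t)}-1\big|^2\le2E\big(1-e^{-\tau^2S^2_{J_0}(L_t)/2}\big)+4P(|X_t|\le3\delta).
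\]
The right side tends to $0$ with $\delta$, because $X_t$ has a density by (\ref{LT}).

Since $F(0,0)=0$, we have $Z_{\mathbb R}(L_t)=Z_{J_0}(L_t)+Z_{J_1}(L_t)$ on the event $\{\sup_{s\le t}|X_s|<1/\delta-1\}$. Letting $\delta\to0$ in (\ref{J1}), we conclude that
\[
Z_{\mathbb R}(L_t)\st S_{\mathbb R}(L_t)\eta .
\]
The term containing $T_0$ integrates to zero over $\mathbb R$, and $R=0$ when $f$ is odd. So, by (\ref{R}), $\ep Z_{\mathbb R}(L_t)$ is the expression in braces in (\ref{main}). By homogeneity, $S^2_{\mathbb R}(L_t)=2^pW_f(1/2)\,\alpha_{p,t}$. By dominated convergence in (\ref{V}), $V_f(\rho)/\ep^2\to W_f(1/2)$.

It remains to check that $W_f(1/2)>0$. In cases 1 and 3 this holds because $\gamma_2=1$ and $E|\eta|^pH_2(\eta)=pE|\eta|^p$. In case 2 it holds because $E\eta^pH_3(\eta)>0$ and, by Lemma \ref{l-rv}, $\gamma_3>0$.\qed

\section{Proofs of Lemmas \ref{l-gen}--\ref{l-kappa}}\label{s-pfest}

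\Proof[ of Lemma \ref{l-gen}]
For every symmetric L\'evy process, $\sqrt\psi$ is subadditive and $\psi(\la)\le C(1+\la^2)$. The second fact gives $w\ge ch^2$ on $[1,1/h]$. Hence for small $h$,
\begin{equation}\label{low}
\si^2\ge ch,\qquad\|w\|_2\ge ch^{3/2},\qquad\text{while}\quad w(\la)\le h^2\la^2 .
\end{equation}
In particular $\|wg\|_2=o(\|w\|_2)$ for every fixed bounded $g$ that vanishes at infinity.

Fix $s\in\mathbb R$. By subadditivity, $|\hat u^{-1/2}(\la+s)-\hat u^{-1/2}(\la)|\le\sqrt{\psi(s)}$, so
\[
\big|\sqrt{w(\la+s)}-\sqrt{w(\la)}\big|\le h|s|\sqrt{\hat u(\la+s)}+\sqrt{\psi(s)\,w(\la)\,\hat u(\la+s)} .
\]
By (\ref{low}), the $L^4$ norm of the right side is $o(\|w\|_2^{1/2})$. The Cauchy--Schwarz inequality now gives $\|w(\cdot+s)-w\|_2=o(\|w\|_2)$. By Plancherel's theorem, this says that
\[
\ep^{-2}\int|e^{isx}-1|^2\rho^2(x)\,dx\to0\qquad\text{for every }s .
\]
By L\'evy's continuity theorem, the probability measures $\ep^{-2}\rho^2dx$ converge to the point mass at $0$. This is the first statement in (\ref{e-rho}). The other two follow from it, since for every $\delta>0$,
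\[
\ep^2\le2\delta+o(\ep^2),\qquad\|\rho\|_{L^{4/3}(I)}\le(2\delta)^{1/4}\ep+|I|^{1/4}o(\ep).
\]

Next, $\si|\hat b|=\sqrt{w\hat u}$. Let $\omega_N=\int_{|\la|>N}\hat u\,d\la$. We split the integrals below at $|\la|=N$, and use (\ref{low}) on the inner part and H\"older's inequality on the outer part. With the Hausdorff--Young inequality this gives
\begin{align*}
\|b\|_\infty&\le C\si^{-1}\int\sqrt{w\hat u}\,d\la\le C_Nh/\si+C\sqrt{\omega_N},\\
\si^2\|b\|_4^2&\le C\Big(\int(w\hat u)^{2/3}d\la\Big)^{3/2}\le C_Nh^2+C\omega_N\|w\|_2 .
\end{align*}
By (\ref{w}) and (\ref{low}), letting $h\to0$ and then $N\to\infty$ proves (\ref{e-b}).

Finally, choose $N_0$ such that $\psi(\la)\ge1$ for $|\la|\ge N_0$. The inequality $\psi(\la)\ge\psi(j\la)/j^2$, with $j=\lceil N_0/|\la|\rceil$, shows that $\la^2/\psi(\la)$ is locally bounded. So for $N\ge N_0$ we have $w/\psi\le C_Nh^2$ on $[-N,N]$, and $w/\psi\le2w\hat u$ elsewhere. The left side of (\ref{e-w}) is therefore at most
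\[
C_Nh^2+2\|w\|_2\big(\|\hat u1_{\{|\la|>N\}}\|_2+\|\hat u1_{\{|\la|>N\}}\|_\infty\big),
\]
and (\ref{e-w}) follows in the same way.\qed

\Proof[ of Lemma \ref{l-rv}]
For $\la\ne0$,
\[
\psi(1/h)\,w(\la/h)=\frac{4\sin^2(\la/2)\,\psi(1/h)}{1+\psi(\la/h)}\longrightarrow\frac{4\sin^2(\la/2)}{|\la|^\beta}=2c_{\beta,0}\,\hat\varrho_\beta(\la).
\]
Fix $0<\delta<\min\{1/2,\beta-1\}$. The left side is at most $C\min\{|\la|^{-\delta},|\la|^{\delta-\beta}\}$. For $|\la|\ge Nh$, with $N$ large, this follows from Potter's bounds \cite[Theorem 1.5.6]{BGT}. For $|\la|<Nh$ it follows from $\la^2\psi(1/h)\le C$. So the convergence holds in $L^1$ and in $L^2$, and (\ref{w}) gives the first two limits.

It also follows that $\rho(h\,\cdot)\to\varrho_\beta$ in $L^2$. Since these functions are bounded by $1$, we get the third limit. It is positive because $\int\varrho_\beta^j\,dx$ is a positive multiple of the value at $0$ of the $j$-fold convolution of $\hat\varrho_\beta$, and $\hat\varrho_\beta>0$ almost everywhere.\qed

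\Proof[ of Lemma \ref{l-kappa}]
Let $v(x)=u(0)-u(x)=\si^2(x)/2$. By Lemma \ref{l-rv}, $v$ is regularly varying at $0$ with index $\beta-1>0$. It is also bounded away from zero outside each neighborhood of $0$. So there is a constant $C_0$ such that, for small $h$ and $|x|\ge C_0h$,
\[
v(x)\ge\si^2,\qquad a(0)-a(x)=v(x)-\theta(1-\rho(x))\ge v(x)/2 .
\]

For such $x$ we bound $\bar b(x)$ by a discrete form of Glaeser's inequality $(v')^2\le2v\sup|v''|$ for nonnegative functions. Let
\[
\rho^*(x)=\sup_{N\ge1}\frac1N\sum_{|j|<N}|\rho(x+jh)|\le2 .
\]
We have $v(x\pm h)-v(x)=\mp\si\bar b(x)+\si^2\rho(x)/2$, and the second difference of $v$ with step $h$ is $\si^2\rho$. Summing twice, we get for every $N\ge1$
\[
0\le v(x\pm Nh)\le v(x)\mp N\si\bar b(x)+N^2\si^2\rho^*(x).
\]
Thus $\si|\bar b|\le v/N+N\si^2\rho^*$ at $x$. Since $v/(\si^2\rho^*)\ge1/2$, the choice $N=\lceil(v/(\si^2\rho^*))^{1/2}\rceil$ gives $\bar b^2\le9v\rho^*$. (If $\rho^*=0$, let $N\to\infty$.)

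Hence $\kappa(x)\le19\rho^*(x)$ for $|x|\ge C_0h$. The Hardy--Littlewood maximal inequality on each progression $x+h\mathbb Z$ gives $\|\rho^*\|_2\le C\ep$. Therefore $\int\kappa^2dx\le2C_0h+C\ep^2\le Ch$.\qed

\section{Proofs of Lemmas \ref{l-real} and \ref{l-ac}}\label{s-rest}

We use the notation of Section \ref{s-mom} with $n=2$, and put $u_0=u(0)$ and $a_0=a(0)=u_0-\theta$. The next lemma is a weighted version of an inequality of Arcones \cite[Lemma 1]{A}.

\begin{lemma}\label{l-cov}
Assume the hypothesis of Lemma \ref{l-rv}. Suppose that $\Theta_x=\Theta(A(x),B(x))$ is square integrable, and that its Hermite expansion in $B$ has no terms of degree $0$ or $1$. Then for small $h$,
\[
E\Big(\int_J\Theta_x\,dx\Big)^2\le Ch\,E\Theta_0^2,
\]
where $C$ does not depend on $\Theta$ or $h$.
\end{lemma}

\Proof
By stationarity and Lemma \ref{l-kappa}, it is enough to show that $|E\Theta_x\Theta_0|\le4\kappa^2E\Theta_0^2$, where $\kappa=\kappa(x)$. This is clear if $\kappa\ge1/2$. Assume that $0<\kappa<1/2$. (If $\kappa=0$, use an arbitrarily small positive number in its place.)

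Expand $\Theta$ in Hermite polynomials of the standard normal vector $(A/\sqrt{a_0},B)$. Let $\xi_j$ be the symmetric coefficient tensor of order $j$, normalized so that $\sum\|\xi_j\|^2=E\Theta_0^2$. Then $E\Theta_x\Theta_0=\sum_j\langle\xi_j,\Sigma^{\otimes j}\xi_j\rangle$, where by (\ref{cov}) the cross covariance is
\[
\Sigma=\begin{pmatrix}a(x)/a_0&-\bar b(x)/\sqrt{a_0}\\ \bar b(x)/\sqrt{a_0}&\rho(x)\end{pmatrix}
\]
in each coordinate. Write $\Sigma=\Lambda\Sigma'\Lambda$ with $\Lambda=\mathrm{diag}(1,\sqrt{2\kappa})$. By the definition of $\kappa$,
\[
0\le\Sigma'_{11}\le1,\qquad|\Sigma'_{22}|\le\tfrac12,\qquad|\Sigma'_{12}|^2=|\Sigma'_{21}|^2\le\tfrac12(1-\Sigma'_{11}).
\]
So the largest eigenvalue of the symmetric matrix $(|\Sigma'_{ik}|)$ is at most $1$, and hence $\|\Sigma'\|\le1$. Every nonzero entry of $\xi_j$ has at least two indices belonging to $B$. Therefore
\[
|\langle\xi_j,\Sigma^{\otimes j}\xi_j\rangle|\le\|\Lambda^{\otimes j}\xi_j\|^2\le4\kappa^2\|\xi_j\|^2 .
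\]
Summing over $j$ completes the proof.\qed

\Proof[ of Lemma \ref{l-real}]
By Lemma \ref{l-exp} we may assume that $q=p/2$ is not an integer. By Lemma \ref{l-rv} and the hypothesis $p(\beta-1)>1$,
\begin{equation}\label{small}
\theta^q=o(\ep).
\end{equation}

\emph{Step 1: approximation by polynomials.} The variables $\ell_2(x)$ and $|A|^2/2$ are exponential, with means $u_0$ and $a_0$. Hence $\sqrt{2\ell_2(0)}\,\eta$ and $A\cdot B$ have the density $(2\sqrt c)^{-1}e^{-|z|/\sqrt c}$, with $c=u_0$ and $c=a_0$ respectively. Put $\|\phi\|_*^2=E\phi^2(\sqrt{2\ell_2(0)}\,\eta)$.

Since $p>3/2$, we have $\|f''\|_*<\infty$. Polynomials are dense for this norm. So there is an even polynomial $g$, with $g(0)=0$, for which $\phi=f-g$ has $\|\phi''\|_*$ as small as we wish. As $\phi(0)=\phi'(0)=0$, integration by parts gives
\[
\|\phi\|_*\le2\sqrt{u_0}\,\|\phi'\|_*\le4u_0\|\phi''\|_* .
\]
We use superscripts to distinguish the objects built from $f$, $g$ and $\phi$. Since $S^f$ is a seminorm in $f$, the description of the law of $L_\zeta^x$ in Section \ref{s-main} gives
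\[
E|S^f(L_\zeta)-S^g(L_\zeta)|^2\le\int_JE\phi^2\big(\sqrt{2L^x_\zeta}\,\eta\big)\,dx\le|J|\,\|\phi\|_*^2 .
\]
By Lemma \ref{l-exp} for $g$, it now suffices to prove that for each $K$,
\begin{equation}\label{goal}
\limsup_{h\to0}E_K|Z^f(L_\zeta)-Z^g(L_\zeta)|\le C\|\phi''\|_*,
\end{equation}
with $C$ independent of $g$.

\emph{Step 2: reduction to a Gaussian estimate.} Let $N=\lceil q\rceil$. Let $r$ be a smooth function that vanishes on $[0,1]$ and equals $\sum_{k<N}(-D_0)^k\mu_f/k!$ on $[2,\infty)$. Put $\tilde R(y)=\theta^qr(y/\theta)$. By (\ref{R}), $|\tilde R-R^f|\le C\theta^q$. Let $\chi=\tilde R-R^g$ and
\[
\Phi(y,z)=(\phi-a_0\phi'')\Big(\frac{z-y}\si\Big)-\frac{(\chi-u_0\chi')(y)+(\chi-u_0\chi')(z)}2 .
\]
Integration by parts against the densities of $A\cdot B$ and $\ell_2(x)$ shows that for fixed $y,z\ge0$,
\[
E\,\Phi\big(y+\ell_2(x),z+\ell_2(x+h)\big)=\phi\Big(\frac{z-y}\si\Big)-\frac{\chi(y)+\chi(z)}2 .
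\]
The right side is $F^f(y,z)-F^g(y,z)+O(\theta^q)$. Put $\Phi_x=\Phi(\ell_2(x),\ell_2(x+h))$, which is square integrable. By Jensen's inequality and Theorem \ref{th-iso},
\begin{equation}\label{jen}
E_K|Z^f(L_\zeta)-Z^g(L_\zeta)|\le\frac1\ep\,E\Big|\Gamma\int_J\Phi_x\,dx\Big|+\frac{C\theta^q}\ep .
\end{equation}
Write $\Phi_x=\bar\Phi_x+\Theta_x$, where $\bar\Phi_x=E(\Phi_x\,|\,A(x))$.

\emph{Step 3: the term $\Theta$.} It is even in $B$ and has conditional mean zero, so Lemma \ref{l-cov} applies. Also $E\Theta_0^2\le E\Phi_0^2$. Comparing the two densities in Step 1, we see that the first term of $\Phi_0$ has $L^2$ norm at most $C(\|\phi\|_*+\|\phi''\|_*)$.

For the second term, note that $\mu_\phi'=\mu_{\phi''}$, that $|\tilde R(y)|\le Cy^q$ and $|\tilde R'(y)|\le Cy^{q-1}$, and that $q>1/2$. By dominated convergence, $(\chi-u_0\chi')(\ell_2(0))$ tends in $L^2$ to $\mu_{\phi-u_0\phi''}(\ell_2(0))$. By Jensen's inequality, the norm of this limit is at most $\|\phi-u_0\phi''\|_*$. Since $\ep^2$ is of order $h$, we obtain
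\begin{equation}\label{theta}
\limsup_{h\to0}\frac1\ep\,E\Big|\Gamma\int_J\Theta_x\,dx\Big|\le C\|\phi''\|_* .
\end{equation}

\emph{Step 4: the term $\bar\Phi$.} The relations $\partial D_0=D_2\partial$ and $D_2=D_0+\partial$ imply that, as formal power series in $s$,
\begin{equation}\label{formal}
e^{sD_2}\,\partial\,e^{-sD_0}=\partial,\qquad e^{sD_2}e^{-sD_0}=1+s\partial .
\end{equation}
(The first identity is the derivative in $s$ of the second.) Thus $e^{\theta D_2}(1-u_0\partial)R^g=\mu_g-a_0\mu_g'$, and by (\ref{heat}) the polynomial $g$ contributes nothing to $\bar\Phi_x$.

To treat $f$, let $Q_s$ be the heat semigroup of $\mathbb R^2$, acting on functions of $y=|A|^2/2$. Its generator is $D_2$. We have $|D_2^Nr|\le C(1+y)^{q-N}$ and $|D_2^Nr'|\le C(1+y)^{q-N-1}$, and $Q_s$, $s\le1$, preserves these bounds up to a constant. Expand $Q_sr$ and $Q_sr'$ in $s$ by Taylor's formula with $N$ terms, and set $s=1$. For $y>2$, the terms containing $D_2^j$ and $D_0^k$ with $j+k<N$ are summed by (\ref{formal}). The other terms are of the order of the remainder. So, as $y\to\infty$,
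\[
e_1:=Q_1r-\mu_f-\mu_f'=O(y^{q-N}),\qquad e_2:=Q_1r'-\mu_f'=O(y^{q-N-1}).
\]
Both functions are integrable near $0$, and $q<N$. Hence $e_2$ is integrable on $(0,\infty)$, and $e_1$ is the sum of a bounded function and an integrable one. By scaling, and because $a_0+\theta=u_0$,
\begin{align*}
\bar\Phi_x&=\mu_f(y)-a_0\mu_f'(y)-\theta^q(Q_1r)(y/\theta)+u_0\theta^{q-1}(Q_1r')(y/\theta)\\
&=-\theta^qe_1(y/\theta)+u_0\theta^{q-1}e_2(y/\theta),\qquad\qquad y=|A(x)|^2/2 .
\end{align*}
Since $\Gamma$ is a product of two Gaussian variables, $E(|\Gamma|\,|\,A(x))\le C(1+y)$, uniformly in $x$ and small $h$. So under $|\Gamma|\,dP$ the variable $y$ has a uniformly bounded density. It follows that $E|\Gamma\bar\Phi_x|\le C\theta^q$. Together with (\ref{small}), (\ref{jen}) and (\ref{theta}), this gives (\ref{goal}).\qed

\Proof[ of Lemma \ref{l-ac}]
Let $\mathcal N\subset L^1(U_i)$ be a Borel set with $P(L_\zeta|_{U_i}\in\mathcal N)=0$. Then $P(L_s|_{U_i}\in\mathcal N)=0$ for almost every $s$, and hence along some sequence $s=t+s_k$ with $s_k\downarrow0$.

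Let $i=0$. On $\{|X_t|>3\delta\}$, right continuity of $X$ gives $L_t|_{U_0}=L_{t+s_k}|_{U_0}$ for all large $k$. So $P(L_t|_{U_0}\in\mathcal N,\ |X_t|>3\delta)=0$.

Let $i=1$ and $0<t_0<t$, and put $g(y)=P^y(L_{t-t_0}|_{U_1}\in\mathcal N)$. No local time accrues on $U_1$ before $X$ leaves $[-\delta,\delta]$. So, by the Markov property, for $0\le s\le t_0$,
\[
\big|P(L_{t+s}|_{U_1}\in\mathcal N)-Eg(X_{t_0+s})\big|\le P\Big(\sup_{v\le2t_0}|X_v|>\delta\Big).
\]
Since $X_{t_0}$ has a density, $y\mapsto Eg(y+X_{t_0})$ is continuous. Hence $Eg(X_{t_0+s_k})\to Eg(X_{t_0})$. Comparing $s=0$ with $s=s_k$, we get
\[
P(L_t|_{U_1}\in\mathcal N)\le2P\Big(\sup_{v\le2t_0}|X_v|>\delta\Big).
\]
Now let $t_0\to0$.\qed

\Proof[ of Theorem \ref{th-two}]
For $f(x)=x^2$ we have $M_f=2\si^2t$ and $V_f(\rho)=2\ep^2$. So (\ref{main}) reads
\[
\frac1{\si^2\ep}\Big\{\int(\Delta^hL^x_t)^2dx-2\si^2t\Big\}\st(8\alpha_{2,t})^{1/2}\eta .
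\]
Note that $4\sin^2(h\la/2)/\psi=w+w/\psi$. By Plancherel's theorem,
\begin{align*}
E\int(\Delta^hL^x_t)^2dx&=\frac1\pi\int4\sin^2(h\la/2)\Big(\frac t{\psi(\la)}-\frac{1-e^{-t\psi(\la)}}{\psi^2(\la)}\Big)d\la\\
&=2\si^2t+O(\|w/\psi\|_1),
\end{align*}
where we used $1-e^{-t\psi}\le C_t\psi/(1+\psi)$. Also $c_{\psi,h,1}=\|w+w/\psi\|_2^2/(2\pi)$. By (\ref{w}) and (\ref{e-w}), the error in the mean is $o(\si^2\ep)$, and $c_{\psi,h,1}\sim\si^4\ep^2$. This proves the first assertion. The second follows from Lemma \ref{l-rv}.\qed

\Proof[ of Theorem \ref{th-stable}]
Here $\si_0^2-\si^2=\|w/\psi\|_1/(2\pi)$. So $\si/\si_0=1+o(\sqrt h)$, by (\ref{e-w}) and Lemma \ref{l-rv}. Consequently
\[
(\si/\si_0)^pM_f(\si,t)-M_f(\si_0,t)=o(\sqrt h)\qquad\text{a.s.}
\]
Lemma \ref{l-rv} also gives $V_f(\rho_h)/h\to V_f(\varrho_\beta)$. Multiplying (\ref{main}) by $(\si/\si_0)^p(V_f(\rho_h)/h)^{1/2}$ completes the proof.\qed

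\section{Appendix: Dynkin Isomorphism Theorem}

Under (\ref{LT}) the local time has a jointly measurable version such that each $L^x$ is a continuous additive functional with $E^yL^x_\zeta=u(x-y)$. Continuity in $x$ is not needed; see \cite[Chapter V]{Be} and \cite[Chapter 3]{book}. The following is Dynkin's theorem \cite{D}, \cite[Chapter 8]{book}, integrated over the terminal point. We recall the standard proof. The notation is that of Section \ref{s-mom}.

\begin{theorem}\label{th-iso}
For $n\ge1$ and $K>0$,
\begin{equation}\label{iso}
E_K\Psi(L_\zeta+\ell_n)=E\big(\Gamma\,\Psi(\ell_n)\big)
\end{equation}
whenever $\Psi(\ell)$ is a Borel function of finitely many values of $\ell$ and $\Psi(\ell_n)$ is square integrable. It also holds for $\Psi(\ell)=|\int_J\Phi(\ell(x),\ell(x+h))\,dx|$, if $\Phi(\ell_n(0),\ell_n(h))$ is square integrable.
\end{theorem}

\Proof
By the Markov property, Kac's moment formula takes the form
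\[
E_K\prod_{i=1}^kL^{x_i}_\zeta=\sum_\pi\int_{-K}^Ku(x_{\pi(1)})\,u(x_{\pi(2)}-x_{\pi(1)})\cdots u(z-x_{\pi(k)})\,dz,
\]
where $\pi$ runs over the permutations of $\{1,\dots,k\}$. Hence for small $\la_1,\dots,\la_k$ we have $E_K\exp(\sum_i\la_iL^{x_i}_\zeta)=\int_{-K}^K\tilde u(z)\,dz$, where
\[
\tilde u(z)=u(z)+\sum_{j\ge1}\ \sum_{i_1,\dots,i_j}u(x_{i_1})\la_{i_1}u(x_{i_2}-x_{i_1})\cdots\la_{i_j}u(z-x_{i_j}).
\]
Under the probability measure with density proportional to $\exp(\sum_i\la_i\ell_n(x_i))$, the process $G_1$ is centered Gaussian, and the covariance of $G_1(0)$ and $G_1(z)$ is this same series $\tilde u(z)$. This proves (\ref{iso}) for $\Psi(\ell)=\exp(\sum_i\la_i\ell(x_i))$. The first assertion follows from the uniqueness theorem for moment generating functions.

For the second, apply the first to $|J|k^{-1}|\sum_{i=1}^k\Phi(\ell(x_i),\ell(x_i+h))|$, where the $x_i$ are independent and uniform on $J$. By the first assertion and stationarity, the summands are integrable on both sides of (\ref{iso}). So we can let $k\to\infty$, using the law of large numbers in $L^1$.\qed

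\end{document}
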